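# A short proof of the Mohammadpour–Quas freezing phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mohammadpour and Quas determined all equilibrium measures of $t\log\|\mathcal A^n\|$, $t\in\mathbb R$, for the cocycle generated by the two elementary parabolic matrices. We give a short proof of their full theorem using only textbook facts. One positive eigenfunction determines the conditional law of the future given the past for every equilibrium measure. The critical value $t=-2$ comes from the identity $\frac1{a(a+b)}+\frac1{(a+b)b}=\frac1{ab}$ and from counting coprime pairs in a square.

## 1. The theorem

Let $T$ be the left shift on $\Sigma=\{0,1\}^{\mathbb Z}$, with fixed points $\bar0$ and $\bar1$. All invariant measures below are probability measures. Put

$$A_0=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad A_1=\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$

For a word $w=w_0\dots w_{n-1}$ let $A_w=A_{w_{n-1}}\cdots A_{w_0}$, and let $\mathcal A^n(x)=A_{x_0\dots x_{n-1}}$. Define

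$$P(t)=\lim_{n\to\infty}\frac1n\log\sum_{|w|=n}\|A_w\|^t,\qquad \chi(\mu)=\lim_{n\to\infty}\frac1n\int\log\|\mathcal A^n\|\,d\mu .$$

These limits exist by submultiplicativity and do not depend on the norm. We use the maximal row sum norm. Write $F_t(\mu)=h_\mu(T)+t\chi(\mu)$. An invariant measure $\mu$ is an *equilibrium measure* at $t$ if $F_t(\mu)=P(t)$. Proposition 3 shows that these are exactly the maximizers of $F_t$.

**Theorem** (Mohammadpour–Quas [MQ, Theorem 1.1]).

1. *$P$ is non-decreasing and convex on $\mathbb R$.*
2. *For $t\le-2$, $P(t)=0$, and the equilibrium measures are exactly the convex combinations of $\delta_{\bar0}$ and $\delta_{\bar1}$.*
3. *For $t>-2$, $P(t)>0$, and there is a unique equilibrium measure. It is fully supported, ergodic and non-atomic.*

In [MQ], part 2 is phrased by listing the two ergodic equilibrium measures $\delta_{\bar0}$ and $\delta_{\bar1}$.

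### Previous work

Uniqueness for $t\ge0$ follows from Feng and Käenmäki [FK], and for $t$ near $0$ from Rush [R1]. Rush's later spectral gap theorem [R2] holds to the right of a threshold that is at least $-1$, so it does not reach this transition.

The function $P$ was studied earlier under other names. With $t=-2\theta$ it is the Stern–Brocot pressure, whose transition is described in [KS, Proposition 4.4]. See also [PS, CK, KO].

Coronel and Monardes [CM] recently described equilibrium states for interval maps with several neutral fixed points, a setting closely related to this one. They use conformal measures, a spectral gap on Keller spaces and a theorem of Dobbs. For geometric potentials, they defer the critical value and the outcome at that value to a companion paper.

The only complete proof of the Theorem that I know is the one in [MQ].

### What is new

The contribution is the proof. It uses no inducing, countable Markov shifts, infinite ergodic theory or spectral gap.

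| Step | In [MQ] | Here |
|---|---|---|
| Variational principle | Cited sub- and super-additive theorems | A by-product of Proposition 3 |
| $P(-2)=0$ | Comparison of norms with lengths of Möbius intervals | One algebraic identity |
| $P(t)>0$ for $t>-2$ | An infinite invariant measure, Thaler's ergodicity theorem and excursion estimates | Counting coprime pairs |
| Existence and uniqueness | Inducing, almost multiplicativity, the Iommi–Yayama theorem, comparison of pressures and lifting | A fixed point and Jensen's inequality |
| Measures for $t\le-2$ | Positivity of exponents, and an induced Gibbs measure at $-2$ | The harmonic series |

The main device is condition (R) below. It is preserved exactly by both matrices, and it supplies all the compactness and distortion control we need, for every real $t$.

Several ingredients are classical. Finding an eigenfunction by a fixed point theorem follows the usual proof of Ruelle's theorem. Proposition 3 adapts the $g$-measure arguments of Keane [Kea], Ledrappier [L] and Walters [W]. Tilted Markov chains on directions go back to Kesten [Kes]. Proving uniqueness by comparing chains started from different pasts is standard for $g$-measures; see [GGT]. The function $1/(ab)$ is the homogeneous form of the invariant density used in [MQ], and our harmonic series reflects their infinite mean return time. The coding of coprime pairs by words is the tree of [CW].

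### Standard facts used

Let $\mathcal F^-$ be the $\sigma$-algebra generated by the *past* $(x_k)_{k<0}$. Let $\mu^+$ be the law under $\mu$ of the *future* $x^+=(x_k)_{k\ge0}$.

- **Schauder–Tychonoff.** A continuous self-map of a non-empty compact convex subset of a Hausdorff locally convex space has a fixed point.
- **Krylov–Bogolyubov.** A Markov chain on a compact metric space has a stationary distribution if its transition operator preserves continuous functions.
- **Birkhoff.** For an invariant measure, the ergodic averages of a measurable function $\varphi\le0$ converge almost everywhere to a function with the same integral. The value $-\infty$ is allowed.
- **Shift-invariant measures.** Entropy is affine in $\mu$ and equals $H_\mu(x_0\mid\mathcal F^-)$. The measure $\mu$ is ergodic if and only if $\mu^+$ is.

## 2. An eigenfunction and its Markov chain

Fix $t\in\mathbb R$. The matrices act by $A_0(a,b)=(a,a+b)$ and $A_1(a,b)=(a+b,b)$. Throughout, "between" includes the endpoints, which may come in either order.

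Call $u:(0,\infty)^2\to(0,\infty)$ *regular* if, for all $a,b,a',b'>0$,

$$\frac{u(a',b')}{u(a,b)}\quad\text{lies between}\quad\Big(\frac{a'}{a}\Big)^t\quad\text{and}\quad\Big(\frac{b'}{b}\Big)^t. \tag{R}$$

A regular function is continuous and homogeneous of degree $t$. Sums and positive multiples of regular functions are regular. If $u$ is regular, so are $u\circ A_0$ and $u\circ A_1$, because $\frac{a'+b'}{a+b}$ lies between $\frac{a'}a$ and $\frac{b'}b$.

**Lemma 1.** *There are a regular function $u$ with $u(1,1)=1$ and a number $\lambda>0$ such that*

$$u\circ A_0+u\circ A_1=\lambda u .$$

*For $t=-2$ one can take $u(a,b)=1/(ab)$ and $\lambda=1$.*

*Proof.* The regular functions with $u(1,1)=1$ form a convex set $K$, which contains $(a,b)\mapsto a^t$. For $u\in K$, the value $u(a,b)$ lies between $a^t$ and $b^t$. In the topology of pointwise convergence, $K$ is therefore a closed subset of a product of compact intervals, so it is compact. The continuous map

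$$u\mapsto\frac{u\circ A_0+u\circ A_1}{u(1,2)+u(2,1)}$$

sends $K$ to itself and hence has a fixed point.

For $t=-2$, the function $1/(ab)$ is regular, since the ratio in (R) is the geometric mean of the two bounds. It satisfies $\frac1{a(a+b)}+\frac1{(a+b)b}=\frac1{ab}$. ∎

Fix such $u$ and $\lambda$, with the explicit choice when $t=-2$. On slopes $r=b/a\in[0,\infty]$, the matrices act by the continuous maps

$$f_0(r)=r+1,\qquad f_1(r)=\frac r{r+1}.$$

For $0<r<\infty$ and $i\in\{0,1\}$, put

$$g_i(r)=\frac{u(A_i(1,r))}{\lambda\,u(1,r)},\qquad\text{so that}\quad g_0+g_1=1 .$$

By (R), $\lambda g_0(r)$ lies between $1$ and $(1+1/r)^t$, and $\lambda g_1(r)$ lies between $1$ and $(1+r)^t$. Since $g_0+g_1=1$, both functions extend continuously to $[0,\infty]$, with

$$g_0(\infty)=g_1(0)=1/\lambda. \tag{1}$$

In particular $\lambda\ge1$.

Consider the Markov chain on $[0,\infty]$ which, from state $r$, emits the symbol $i$ with probability $g_i(r)$ and then moves to $f_i(r)$. Let $p_r$ be the law of the emitted sequence when the chain starts at $r$, and put $p=p_1$. Write $[w]$ for the set of one-sided sequences beginning with $w$. By homogeneity of $u$, the transition probabilities telescope:

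$$p_r[w]=\frac{u(A_w(1,r))}{\lambda^{|w|}\,u(1,r)}>0\qquad(0<r<\infty). \tag{2}$$

**Lemma 2.** *Let $w$ be any word, of length $n$.*

*(a) For $0<r<\infty$, the ratio $p_r[w]/p[w]$ lies between $r^t$ and $r^{-t}$. Hence $p_r$ and $p$ have the same null sets.*

*(b) We have $\big|\log p[w]+n\log\lambda-t\log\|A_w\|\big|\le|t|\log(n+1)$. Hence $P(t)=\log\lambda\ge0$.*

*Proof.* (a) By (2), the ratio is the quotient of $u(A_w(1,r))/u(A_w(1,1))$ by $u(1,r)/u(1,1)$. Both numbers lie between $1$ and $r^t$, because $u\circ A_w$ and $u$ are regular. The resulting inequalities between $p_r$ and $p$ pass from cylinders to all Borel sets.

(b) Let $(a,b)=A_w(1,1)$, so that $\max(a,b)=\|A_w\|$. Each $f_i$ increases $\max(r,1/r)$ by at most $1$, so $\min(a,b)\ge\|A_w\|/(n+1)$. The estimate follows because $\lambda^np[w]=u(a,b)$ lies between $a^t$ and $b^t$. Since $\sum_{|w|=n}p[w]=1$, it gives $P(t)=\log\lambda$. ∎

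## 3. Equilibrium measures are the stationary outputs of the chain

We first show that the past determines a slope. For $x\in\Sigma$, let $M_n=A_{x_{-1}}\cdots A_{x_{-n}}$. The cones $M_n[0,\infty)^2$ decrease with $n$. The columns $c,c'$ of $M_n$ are non-zero vectors of non-negative integers. Each new factor adds one column to the other, so the four entries sum to at least $n$. As $\det M_n=1$, the angle of the cone has sine

$$\frac1{|c|\,|c'|}\le\frac4n .$$

The cones therefore shrink uniformly to a ray. Its slope $\rho(x)\in[0,\infty]$ is a continuous function of the past, and

$$\rho(Tx)=f_{x_0}(\rho(x)). \tag{3}$$

In particular $\rho(\bar0)=\infty$ and $\rho(\bar1)=0$.

By (3), $\rho(x)=\infty$ forces $x_{-1}=0$ and $\rho(T^{-1}x)=\infty$, so the whole past consists of zeros. Likewise, $\rho(x)=0$ forces a past of ones. If $\mu$ is invariant, then $\mu\{x:x_k=i\text{ for all }k<n\}$ is independent of $n$, and so equals $\mu\{\bar i\}$. Consequently,

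$$0<\rho(x)<\infty\quad\text{for $\mu$-almost every }x\notin\{\bar0,\bar1\}. \tag{4}$$

**Proposition 3.** *Every invariant measure $\mu$ satisfies $F_t(\mu)\le P(t)$. Equality holds if and only if*

$$\mu(x_0=i\mid\mathcal F^-)=g_i(\rho)\quad\text{almost everywhere, for }i=0,1. \tag{5}$$

*At least one invariant measure satisfies (5).*

*Proof.* Let $G(x)=g_{x_0}(\rho(x))\in[0,1]$. By (3),

$$\prod_{k=0}^{n-1}G(T^kx)=p_{\rho(x)}[x_0\dots x_{n-1}].$$

If $0<\rho(x)<\infty$, the two parts of Lemma 2 give

$$\frac1n\sum_{k=0}^{n-1}\log G(T^kx)=\frac tn\log\|\mathcal A^n(x)\|-P(t)+o(1).$$

This also holds at the two fixed points, where $G=1/\lambda$ by (1) and $\|\mathcal A^n\|=n+1$. By (4), it holds almost everywhere.

By Birkhoff's theorem, the left side converges almost everywhere to a function with integral $\int\log G\,d\mu$. Since $0\le\frac1n\log\|\mathcal A^n\|\le\log2$, bounded convergence applied to $\frac tn\log\|\mathcal A^n\|$ yields

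$$\int\log G\,d\mu=t\chi(\mu)-P(t).$$

Put $q_i=\mu(x_0=i\mid\mathcal F^-)$. In the following sums, omit terms with $q_i=0$. Since $\rho$ is $\mathcal F^-$-measurable,

$$\int\log G\,d\mu=\int\sum_iq_i\log g_i(\rho)\,d\mu,\qquad\text{while}\qquad h_\mu(T)=-\int\sum_iq_i\log q_i\,d\mu .$$

Adding these gives

$$F_t(\mu)-P(t)=\int\sum_iq_i\log\frac{g_i(\rho)}{q_i}\,d\mu .$$

By Jensen's inequality the integrand is at most $0$, with equality exactly when the probability vectors $(q_0,q_1)$ and $(g_0(\rho),g_1(\rho))$ agree. This proves the first two assertions.

The $f_i$ and $g_i$ are continuous on the compact space $[0,\infty]$, so the chain has a stationary distribution. Take a two-sided stationary run $(r_n,x_n)_{n\in\mathbb Z}$, where $x_n$ is the symbol emitted from state $r_n$. For every $n\ge1$,

$$r_0=f_{x_{-1}}\circ\dots\circ f_{x_{-n}}(r_{-n}),$$

so $r_0=\rho(x)$. The law of $x$ is invariant, and it satisfies (5) by the Markov property. ∎

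Iterating (5), using invariance and (3), shows that every equilibrium measure satisfies

$$\mu(x^+\in[w]\mid\mathcal F^-)=p_{\rho}[w]\quad\text{for all words }w. \tag{6}$$

In particular, $\mu^+=\int p_{\rho(x)}\,d\mu(x)$.

## 4. Proof of the Theorem

**Part 1.** Each function $t\mapsto\log\sum_{|w|=n}\|A_w\|^t$ is convex by Hölder's inequality, and non-decreasing because $\|A_w\|\ge1$. Both properties pass to $P$.

**Part 2.** Lemmas 1 and 2 give $P(-2)=0$ and $P\ge0$. By monotonicity, $P(t)=0$ for all $t\le-2$. Convex combinations of $\delta_{\bar0}$ and $\delta_{\bar1}$ have zero entropy and zero exponent, so they are equilibrium measures.

Conversely, let $\mu$ be an equilibrium measure at some $t\le-2$. Since $\chi\ge0$,

$$0=F_t(\mu)\le F_{-2}(\mu)\le0,$$

so we may assume $t=-2$. Then $u=1/(ab)$, and (2) gives

$$p_r[0^n]=\frac r{r+n}\qquad(0<r<\infty).$$

The events $\{x_{-n-1}=1,\ x_{-n}=\dots=x_{-1}=0\}$, $n\ge1$, are disjoint. By invariance and (6),

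$$1\ \ge\ \sum_{n\ge1}\mu\{x_{-1}=1,\ x_0=\dots=x_{n-1}=0\}\ =\ \int_{\{x_{-1}=1\}}\sum_{n\ge1}p_{\rho}[0^n]\,d\mu .$$

The integrand is infinite wherever $0<\rho<\infty$. By (4), almost every $x$ with $x_{-1}=1$ therefore equals $\bar1$. By invariance, the same holds with any other coordinate in place of $x_{-1}$. So $\mu$ is carried by $\{\bar0,\bar1\}$.

**Part 3: positivity.** Suppose $P(t)=0$, that is, $\lambda=1$. We show that $t\le-2$.

For a large integer $R$, the number of coprime integer pairs in $(R,2R]^2$ is at least

$$R^2-\sum_{d=2}^{2R}\Big(\frac Rd+1\Big)^2\ \ge\ \Big(2-\frac{\pi^2}6\Big)R^2-O(R\log R)\ \ge\ \frac{R^2}3 .$$

By the subtractive Euclidean algorithm, each such pair $(a,b)$ equals $A_w(1,1)$ for some word $w$. Choose one word for each pair.

No chosen word is a prefix of another, because any proper extension of $w$ produces a coordinate at least $a+b>2R$. The cylinders $[w]$ are therefore disjoint. By (2) and (R), each has measure

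$$p[w]=u(a,b)\ge\min(a^t,b^t)\ge2^{-|t|}R^t .$$

Summing gives $1\ge\frac13\,2^{-|t|}R^{2+t}$ for all large $R$. Hence $t\le-2$.

**Part 3: the equilibrium measure.** Let $t>-2$, so that $P(t)>0$. An equilibrium measure exists by Proposition 3. Let $\mu$ be any one of them. Since $F_t$ is affine and at most $P(t)$, conditioning $\mu$ on an invariant set of positive measure gives another equilibrium measure.

As $F_t(\delta_{\bar i})=0<P(t)$, it follows that $\mu$ gives no mass to the fixed points. By (4), (6) and Lemma 2(a),

$$\mu^+\text{ has the same null sets as }p. \tag{7}$$

Every word thus has positive probability, and by invariance $\mu$ is fully supported.

Let $E$ be a shift-invariant Borel set of one-sided sequences with $\mu^+(E)>0$. Applying (7) to the equilibrium measure $\mu(\,\cdot\mid x^+\in E)$ gives $p(E)=1$. Applying (7) to $\mu$ then gives $\mu^+(E)=1$. Hence every equilibrium measure is ergodic.

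The average of two distinct equilibrium measures would be a non-ergodic equilibrium measure, so there is only one. Finally, an ergodic measure with an atom is carried by a periodic orbit, which full support rules out. ∎
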